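\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\title{${\cal C}^{1,\gamma}$ regularity for singular or degenerate fully nonlinear equations beyond quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def\R{\mathbb R}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
We obtain interior ${\cal C}^{1,\gamma}$ estimates for $-|\nabla u|^\alpha F(D^2u)+b(x)|\nabla u|^\beta=f$, where $\beta$ may exceed the quadratic threshold $\alpha+2$ and $b$ may vanish or change sign. The estimates hold for all coefficients $b$ with a given concave modulus of continuity $\mu$ if and only if $\int_0^1(s\mu(s))^{-1/(\beta-\alpha-1)}ds=\infty$. For Lipschitz coefficients the exact range is therefore $\beta\le\alpha+3$. For nonnegative ${\cal C}^{1,1}$ coefficients we reach $\beta\le\alpha+4$, which is optimal in dimension at least three. The method also gives a sharp Liouville theorem.
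\end{abstract}

\section{Introduction}

This paper determines how fast the first order term of a singular or degenerate fully nonlinear elliptic equation may grow, in the absence of coercivity, before viscosity solutions lose their interior ${\cal C}^{1,\gamma}$ regularity. The equations are
\begin{equation}\label{eq1}
-|\nabla u|^\alpha F(D^2u)+b(x)|\nabla u|^\beta=f(x)\qquad\hbox{in }\Omega\subseteq\R^N .
\end{equation}

For uniformly elliptic equations, ${\cal C}^{1,\gamma}$ estimates go back to Caffarelli \cite{Caf}, and Nornberg \cite{No} allowed quadratic growth in the gradient. For $\alpha>0$ and $b=0$ they are due to Imbert and Silvestre \cite{IS}, and the optimal exponent $\gamma$ was found by Ara\'ujo, Ricarte and Teixeira \cite{ART}. First order terms with $\beta\le\alpha+1$ were treated by Birindelli and Demengel, see \cite{BDcocv}. In that range the optimal exponent was recently obtained by Andrade and Nascimento \cite{AN} and, for more general operators, by Huo, Jin, Ma and Zhang \cite{HJMZ}.

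Our starting point is the theorem of Birindelli, Demengel and Leoni \cite[Theorem 1.1]{BDL}. Using their Lipschitz estimates \cite{BDL2}, they proved that solutions of \eqref{eq1} are ${\cal C}^{1,\gamma}_{loc}$, for some $\gamma>0$, when $b$ is locally Lipschitz continuous and $\alpha+1<\beta\le\alpha+2$.

Two kinds of results, mostly for $\alpha=0$, go beyond quadratic growth. The first requires a coercive Hamiltonian, which here means that $b$ stays away from zero; see \cite{CDLP,AT,CV,BGI} and \cite[Theorem 1.2]{LN}. In the parabolic setting, Cirant \cite{Ci} points out that it is unclear whether his methods extend to a vanishing coefficient. The second kind concerns strictly elliptic equations whose Hamiltonian satisfies a condition such as
\begin{equation}\label{ILB}
|H(x,p)-H(y,p)|\le C|x-y|^\theta|p|^{2+\theta}+C(1+|p|^2).
\end{equation}
Conditions of this type originate with Ishii and Lions \cite{IL} and Barles \cite{Ba}. Ley and Nguyen \cite[Theorem 1.1]{LN} use \eqref{ILB} to prove Lipschitz bounds for periodic solutions, and they raise the question of extending their results to bounded domains.
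\medskip

We give one condition on $b$ which contains both situations and is strictly weaker than either. Throughout, $b$ and $f$ are continuous,
$$\alpha>-1,\qquad m:=\beta-\alpha>1,$$
and $F:{\cal S}_N\to\R$ is defined on symmetric matrices and satisfies, for some $A\ge a>0$,
\begin{equation}\label{eqF1}
F(0)=0,\qquad a\tr(M')\le F(M+M')-F(M)\le A\tr(M')\quad\hbox{if } M'\ge0 .
\end{equation}
Homogeneity of $F$ is not assumed. We fix $\bar\gamma\in(0,1]$ and $\bar C$ such that every viscosity solution $h\in{\cal C}(\overline B(0,1))$ of $F(D^2h)=0$ in $B(0,1)$ satisfies
\begin{equation}\label{eqF2}
|h|_{{\cal C}^{1,\bar\gamma}(B(0,1/2))}\le\bar C\,|h|_{L^\infty(B(0,1))}.
\end{equation}
Such constants always exist, depending only on $N,a,A$, and one can take $\bar\gamma=1$ if $F$ is convex or concave \cite[Corollary 5.7 and Theorem 6.6]{CC}.

Viscosity solutions are continuous and are understood as in \cite{BD1,BDL}. We only use the viscosity inequalities for test functions whose gradient does not vanish at the contact point.

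By a \emph{modulus} we mean a continuous nondecreasing function $\mu:(0,\infty)\to(0,\infty)$; it need not tend to $0$ at the origin. The condition on $b$ is
\begin{equation}\label{B}
|b(x)-b(y)|\le\varepsilon_0|b(y)|+\mu(|x-y|)\quad\hbox{for } x\ne y,
\qquad\hbox{where }\ \varepsilon_0=\frac{a}{28NAm}.
\end{equation}

\begin{theo}\label{C1reg}
Let $\Omega\subseteq\R^N$ be open. Assume that in each open set $\omega'\subset\subset\Omega$ the coefficient $b$ satisfies \eqref{B}, with a modulus $\mu=\mu_{\omega'}$ such that
\begin{equation}\label{O}
\int_0^1\big(s\,\mu(s)\big)^{-\frac1{\beta-\alpha-1}}\,ds=+\infty .
\end{equation}
Then every viscosity solution $u$ of \eqref{eq1} is in ${\cal C}^{1,\gamma}_{loc}(\Omega)$ for all $\gamma$ with
\begin{equation}\label{gamma}
0<\gamma<\bar\gamma,\qquad\gamma\le\frac1{1+\alpha^+}.
\end{equation}
For open sets $\omega\subset\subset\omega'\subset\subset\Omega$,
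\begin{equation}\label{bound1}
|\nabla u|_{{\cal C}^{0,\gamma}(\omega)}\le C\left(\osc_{\omega'}u,\ |b|_{L^\infty(\omega')},\ |f|_{L^\infty(\omega')},\ \mu\right),
\end{equation}
where $C$ also depends on $N,a,A,\alpha,\beta,\gamma,\bar\gamma,\bar C$ and ${\rm dist}(\omega,\partial\omega')$.
\end{theo}

\begin{coro}\label{cases}
The conclusion of Theorem \ref{C1reg} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $b$ is continuous and $\beta\le\alpha+2$;
\item[(ii)] $b\in{\cal C}^{0,\theta}_{loc}(\Omega)$, $0<\theta\le1$, and $\beta\le\alpha+2+\theta$;
\item[(iii)] $b\in{\cal C}^{1,\theta}_{loc}(\Omega)$, $0<\theta\le1$, $b\ge0$ or $b\le 0$, and $\beta\le\alpha+3+\theta$;
\item[(iv)] $b=|c|^\theta$ with $c$ locally Lipschitz, $\theta>0$, and $\beta\le\alpha+2+\theta$;
\item[(v)] $b$ is continuous and never vanishes, and $\beta>\alpha+1$ is arbitrary.
\end{enumerate}
\end{coro}

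Thus, with the hypotheses of \cite[Theorem 1.1]{BDL} on $F$, $b$ and $f$, the range $\beta\le\alpha+2$ becomes $\beta\le\alpha+3$. The exponents \eqref{gamma} are those known for $b=0$; for convex or concave $F$ and $\alpha>0$ they include the optimal value $\frac1{1+\alpha}$. When $\alpha=0$, the threshold in (ii) is the one in \eqref{ILB}, and (v) is the coercive case. For $\beta>\alpha+3$, cases (iii) and (iv) contain coefficients with neither structure. Condition \eqref{O}, which recalls the Bernstein--Nagumo condition for ordinary differential equations, is also finer than any power. If $\beta=\alpha+2+\theta$ with $\theta>0$, and $\mu(s)=s^\theta|\log s|^k$ near $0$, it holds exactly when $k\le1+\theta$.

None of the ranges in Corollary \ref{cases} can be enlarged, and \eqref{O} is necessary.

\begin{theo}\label{sharp}
Let $f=0$.
\begin{enumerate}
\item[(a)] Let $F$ be positively homogeneous of degree one, and let $\mu$ be a concave modulus for which \eqref{O} fails. There is $b$ with $|b(x)-b(y)|\le\mu(|x-y|)$ such that \eqref{eq1} has a viscosity solution in $\R^N$ which is not Lipschitz near the origin. There is also a family of such coefficients with corresponding ${\cal C}^2$ solutions, both uniformly bounded in $B(0,1)$, such that the solutions are not equicontinuous at the origin.
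\item[(b)] Let $F=\tr$, $N\ge3$, $\theta>0$ and $\beta>\alpha+2+\theta$. There is $b$, homogeneous of degree $\theta$, smooth and positive in $\R^N\setminus\{0\}$, such that \eqref{eq1} has a viscosity solution in $\R^N$ which is not Lipschitz near the origin.
\item[(c)] Let $F=\tr$, $N\ge3$ and $\beta>\alpha+2$. Then \eqref{bound1} becomes false if $\varepsilon_0$ is replaced in \eqref{B} by a sufficiently large constant.
\end{enumerate}
\end{theo}

The proof of Theorem \ref{C1reg} has two parts. The first shows that a H\"older bound of exponent $1-\frac1m$ implies \eqref{bound1}. It follows the improvement of flatness scheme of \cite{IS,ART}. In the spirit of Savin \cite{Sa}, only test functions with bounded gradient are used, so the growth of the Hamiltonian does not matter there.

The second part is the H\"older bound, which we prove by the doubling of variables method of \cite{IL}. Localizing this method makes the two test gradients differ, and this creates an error of order $|b||p|^{m-1}$. In the coercive case, the subsolution inequality bounds the Hamiltonian at the maximum point by $|p|/|x-y|$, see \cite{AT,BGI}. We obtain such a bound without any sign condition, by using both viscosity inequalities and both sides of the matrix inequality of \cite{CIL}. It absorbs the localization error as well as the term $\varepsilon_0|b|$ in \eqref{B}. The test function is built from $\mu$, and \eqref{O} is what allows it to exceed any given oscillation.

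Used at large scales, the same argument gives the following application.

\begin{theo}\label{liouville}
Let $f=0$, and let $b$ satisfy \eqref{B} in $\R^N$ with a modulus such that
\begin{equation}\label{Oinf}
\int_1^\infty\big(s\,\mu(s)\big)^{-\frac1{\beta-\alpha-1}}\,ds=+\infty .
\end{equation}
Then bounded viscosity solutions of \eqref{eq1} in $\R^N$ are constant. Conversely, if $F$ is positively homogeneous of degree one and $\mu$ is a concave modulus for which \eqref{Oinf} fails, there is a bounded nonconstant solution for some $b$ with $|b(x)-b(y)|\le\mu(|x-y|)$.
\end{theo}

Theorem \ref{C1reg} and Corollary \ref{cases} are proved in Section 2, and the other two theorems in Section 3.

\section{Proof of Theorem \ref{C1reg}.}

We use the semijets $J^{2,\pm}$ and their closures $\overline J^{2,\pm}$, as in \cite{CIL}. Since $F$, $b$ and $f$ are continuous, a solution of \eqref{eq1} satisfies, for $p\neq0$,
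\begin{equation}\label{jets}
\begin{array}{ll}
F(X)\ge b(x)|p|^m-f(x)|p|^{-\alpha}&\hbox{ if }(p,X)\in\overline J^{2,+}u(x),\\[1ex]
F(X)\le b(x)|p|^m-f(x)|p|^{-\alpha}&\hbox{ if }(p,X)\in\overline J^{2,-}u(x).
\end{array}
\end{equation}

Let ${\cal F}$ be the set of operators satisfying \eqref{eqF1} and \eqref{eqF2} with the given constants. It is invariant under $G\mapsto t^{-1}G(t\,\cdot)$ for $t\ne0$. It is also compact for locally uniform convergence. Indeed, its elements are equi-Lipschitz, so we only have to check that \eqref{eqF2} passes to a limit $G=\lim G_k$. Given a solution $h\in{\cal C}(\overline B(0,1))$ of $G(D^2h)=0$, let $h_k$ be the Perron solution of $G_k(D^2h_k)=0$ with the same boundary values. The $h_k$ are uniformly bounded and equicontinuous in $\overline B(0,1)$, so they converge uniformly to $h$ by stability and uniqueness \cite[Propositions 4.14 and 2.9, Corollary 5.4]{CC}. Hence $h$ satisfies \eqref{eqF2}.

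We first record the computation of Ishii and Lions, keeping track of the size of the matrices.

\begin{lemm}\label{matrix}
Let $v$ be continuous, let $\kappa\ge0$, and suppose that
$$v(x)-v(y)-\phi(|x-y|)-\kappa|x-z|^2$$
has a local maximum at $(\bar x,\bar y)$, where $r=|\bar x-\bar y|>0$. Assume that $\phi$ is ${\cal C}^2$ near $r$, that $t:=\phi'(r)/r>0$ and that $-t\le\phi''(r)\le0$. Then there are $(p_1,X)\in\overline J^{2,+}v(\bar x)$ and $(p_2,Y)\in\overline J^{2,-}v(\bar y)$ such that
$$|p_2|=\phi'(r),\qquad p_1-p_2=2\kappa(\bar x-z),$$
and, for all $G\in{\cal F}$,
\begin{equation}\label{GXY}
|G(Y)|\le6NAt,\qquad G(X)-G(Y)\le2a\phi''(r)+2NA\kappa .
\end{equation}
\end{lemm}

\begin{proof}
Let $e=(\bar x-\bar y)/r$, $p_2=\phi'(r)e$ and $Q=\phi''(r)\,e\otimes e+t(I-e\otimes e)$, so that $\|Q\|\le t$. Apply the theorem on sums \cite[Theorem 3.2]{CIL} to $v-\kappa|\cdot-z|^2$ and $-v$, with parameter $\frac1{4t}$. It gives jets as in the statement, with $X=X'+2\kappa I$ and
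$$-6t\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X'&0\\0&-Y\end{pmatrix}\le\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=Q+\frac{Q^2}{2t}.$$
Since $\|Z\|\le\frac32t$, we have $\|Y\|\le6t$, and the first inequality follows. Testing with the vectors $(\xi,\xi)$ and $(e,-e)$ gives $X'\le Y$ and
$$(X'-Y)e\cdot e\le4\Big(\phi''(r)+\frac{\phi''(r)^2}{2t}\Big)\le2\phi''(r).$$
Thus $G(Y)-G(X')\ge a\tr(Y-X')\ge-2a\phi''(r)$. Finally, $G(X)\le G(X')+2NA\kappa$.
\end{proof}

\begin{lemm}\label{flat}
Let $0<\gamma<\bar\gamma$. There are $\rho\in(0,\frac14)$ and $\eta\in(0,1)$, depending only on $N,a,A,\gamma,\bar\gamma,\bar C$, with the following property. Let $G\in{\cal F}$, $q\in\R^N$ and $v\in{\cal C}(\overline B(0,1))$ with $|v|\le1$. Assume that, for $x\in B(0,1)$,
$$G(X)\ge-\eta\ \hbox{ if }(p,X)\in J^{2,+}v(x),\qquad G(X)\le\eta\ \hbox{ if }(p,X)\in J^{2,-}v(x),$$
whenever
\begin{equation}\label{range}
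|p|<1/\eta\quad\hbox{and}\quad|p+q|>\eta .
\end{equation}
Then there is an affine function $\ell$ with $|\nabla\ell|\le2\bar C$ and $|v-\ell|\le\rho^{1+\gamma}$ in $\overline B(0,\rho)$.
\end{lemm}

\begin{proof}
The conditions \eqref{range} are open, so the hypothesis extends to $\overline J^{2,\pm}v$. Fix $\rho<\frac14$ with $8\bar C\rho^{\bar\gamma}\le\rho^\gamma$. Suppose that the conclusion fails for some $G_k,q_k,v_k$ and $\eta_k\to0$. Along a subsequence, $G_k\to G\in{\cal F}$, and either $q_k\to q$ or $|q_k|\to\infty$.
\smallskip

\emph{Step 1: compactness.} Fix $L\ge64$ with $aL>16NA+1$ and, in the case $q_k\to q$, with $L>4(|q|+1)$. For large $k$, every $p$ with $L/4\le|p|\le2L$ satisfies \eqref{range} for $\eta_k,q_k$. Let $\phi(s)=L(s-s^2)$ and $z\in\overline B(0,\frac12)$. We claim that
$$v_k(x)-v_k(y)-\phi(|x-y|)-32|x-z|^2\le0\qquad\hbox{if }|x-z|\le\tfrac14,\ |x-y|\le\tfrac14 .$$
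Since $\phi(\frac14)\ge2$ and $32(\frac14)^2=2$, a positive maximum would be attained with $|\bar x-z|<\frac14$ and $0<r=|\bar x-\bar y|<\frac14$. There $L/2\le\phi'(r)\le L$ and $\phi'(r)/r\ge2L=-\phi''(r)$, so Lemma \ref{matrix} applies. As $|p_1-p_2|\le16$, both $|p_1|$ and $|p_2|$ lie in $[L/4,2L]$. Therefore
$$-2\eta_k\le G_k(X)-G_k(Y)\le-4aL+64NA<-4,$$
which is absurd. Taking $x=z$ in the claim shows that the $v_k$ are equi-Lipschitz in $\overline B(0,\frac12)$. A subsequence converges there uniformly to some $v$.
\smallskip

\emph{Step 2: $G(D^2v)=0$ in $B(0,\frac12)$.} If $|q_k|\to\infty$, this is the usual stability of viscosity solutions. If $q_k\to q$, stability gives the viscosity inequalities for test functions with gradient different from $-q$. We remove this restriction as in \cite{IS}. Adding $q\cdot x$ to $v$ for this step, we may assume $q=0$.

Suppose that $v$ is not a supersolution. After a translation, $v(x)-\frac12Mx\cdot x$ has a strict local minimum at $0$ for some $M$ with $G(M)>0$. By \eqref{eqF1}, $Me=\nu e$ for a unit vector $e$ and some $\nu>0$. For small $s>0$, the function $v(x)-\frac12Mx\cdot x-s|x\cdot e|$ has a local minimum at a point $x_s$ near $0$. Replacing $e$ by $-e$ if needed, we assume $x_s\cdot e\ge0$. Then $v(x)-\frac12Mx\cdot x-s\,x\cdot e$ also has a local minimum at $x_s$. The test gradient there is nonzero, because $(Mx_s+se)\cdot e=\nu\,x_s\cdot e+s>0$. Hence $G(M)\le0$, a contradiction. The subsolution property is symmetric.
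\smallskip

\emph{Step 3.} Apply \eqref{eqF2} to $4v(\cdot/2)$. The tangent affine function $\ell$ of $v$ at $0$ satisfies $|\nabla\ell|\le2\bar C$ and
$$|v-\ell|\le4\bar C\rho^{1+\bar\gamma}\le\tfrac12\rho^{1+\gamma}\quad\hbox{in }\overline B(0,\rho).$$
So the conclusion holds for $v_k$ when $k$ is large, contrary to our assumption.
\end{proof}

The next criterion holds for every $\beta>\alpha+1$ and does not use \eqref{B}.

\begin{prop}\label{c1gamma}
Let $\gamma$ satisfy \eqref{gamma}. There are $\eta_0,C>0$, depending only on $N,a,A,\alpha,\beta,\gamma,\bar\gamma,\bar C$, with the following property. Let $u$ solve \eqref{eq1} in a neighborhood of $\overline B(z,r)$, and let $\lambda>0$ satisfy
\begin{equation}\label{small}
|u-u(z)|_\infty\le\lambda r,\qquad r\left(|b|_\infty\lambda^{m-1}+|f|_\infty\lambda^{-1-\alpha}\right)\le\eta_0,
\end{equation}
the norms being taken in $B(z,r)$. Then $u$ is differentiable at $z$, $|\nabla u(z)|\le C\lambda$, and
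\begin{equation}\label{taylor}
|u(x)-u(z)-\nabla u(z)\cdot(x-z)|\le C\lambda r^{-\gamma}|x-z|^{1+\gamma}\quad\hbox{in }B(z,r).
\end{equation}
\end{prop}

\begin{proof}
With $\rho$ and $\eta$ from Lemma \ref{flat}, set
$$r_k=\rho^kr,\quad\lambda_k=\rho^{k\gamma}\lambda,\quad C_1=\frac{2\bar C}{1-\rho^\gamma},\quad C_2=C_1+\frac1\eta,\quad\eta_0=\eta\,C_2^{-m-|\alpha|}.$$
Starting from $\ell_0\equiv u(z)$, we construct affine functions $\ell_k$ such that
\begin{equation}\label{induc}
|u-\ell_k|\le\lambda_kr_k\ \hbox{ in }\overline B(z,r_k),\qquad|\nabla\ell_{k+1}-\nabla\ell_k|\le2\bar C\lambda_k .
\end{equation}
Suppose that $\ell_0,\dots,\ell_k$ have been found. Then $|\nabla\ell_k|\le C_1\lambda$. Define
$$v(x)=\frac{(u-\ell_k)(z+r_kx)}{\lambda_kr_k},\qquad G(M)=\frac{r_k}{\lambda_k}F\Big(\frac{\lambda_k}{r_k}M\Big),\qquad q=\frac{\nabla\ell_k}{\lambda_k}.$$
A jet $(p,X)$ of $v$ corresponds to the jet $(\xi,\frac{\lambda_k}{r_k}X)$ of $u$, where $\xi=\lambda_k(p+q)$. If \eqref{range} holds, then $\eta\lambda_k<|\xi|\le C_2\lambda$. Since $r_k/\lambda_k\le r/\lambda$, we get
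$$\frac{r_k}{\lambda_k}|\xi|^m\le C_2^m\,r\lambda^{m-1}.$$
We also have
$$\frac{r_k}{\lambda_k}|\xi|^{-\alpha}\le C_2^{|\alpha|}\,r\lambda^{-1-\alpha}.$$
For $\alpha\le0$ this follows from the upper bound on $|\xi|$. For $\alpha>0$ it follows from the lower bound and from $r_k\lambda_k^{-1-\alpha}\le r\lambda^{-1-\alpha}$, which holds because $\gamma(1+\alpha)\le1$.

By \eqref{jets} and \eqref{small}, $v$ satisfies the hypotheses of Lemma \ref{flat}. If $\ell$ is the affine function given by that lemma, then $\ell_{k+1}(x)=\ell_k(x)+\lambda_kr_k\,\ell\big(\frac{x-z}{r_k}\big)$ completes the induction.

By \eqref{induc}, $\nabla\ell_k$ converges to some $\xi_\infty$, and $|\nabla\ell_k-\xi_\infty|\le C_1\lambda_k$ for all $k\ge0$. For $r_{k+1}<|x-z|\le r_k$ we obtain
$$|u(x)-u(z)-\xi_\infty\cdot(x-z)|\le(2+C_1)\lambda_kr_k\le\frac{2+C_1}{\rho^{1+\gamma}}\,\lambda r^{-\gamma}|x-z|^{1+\gamma}.$$
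This proves the proposition.
\end{proof}

We now come to the main estimate. Given a modulus $\mu$ and $\Lambda>0$, define
\begin{equation}\label{psi}
\delta=\frac a{4m},\qquad g(s)=\Big(\frac{\delta}{s\mu(s)}\Big)^{\frac1{m-1}},\qquad\psi_\Lambda(r)=\int_0^r\min\big\{\Lambda s^{-\frac1m},\,g(s)\big\}\,ds .
\end{equation}
Since $\frac1m<\frac1{m-1}$ and $\mu$ is nondecreasing, $s^{1/m}g(s)$ decreases from $+\infty$ to $0$ on $(0,\infty)$. Thus $\psi_\Lambda$ is ${\cal C}^1$ and increasing in $(0,\infty)$, the function $s^{1/m}\psi_\Lambda'(s)$ is nonincreasing, and
\begin{equation}\label{psi2}
\psi_\Lambda(s)\le\frac m{m-1}\,\Lambda\,s^{1-\frac1m},\qquad\mu(s)\,\psi_\Lambda'(s)^m\le\delta\,\frac{\psi_\Lambda'(s)}s .
\end{equation}

\begin{prop}\label{holder}
There is $c_0>0$, depending only on $N,a,A,\alpha,\beta$, with the following property. Let $u$ solve \eqref{eq1} in a neighborhood of $\overline B(z,2R)$. Assume that, in this closed ball, $b$ satisfies \eqref{B} and $\osc u\le U$. Let $\Lambda>0$ and $0<r_0\le R$ be such that
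\begin{equation}\label{three}
U\le\psi_\Lambda(r_0),\qquad U\le c_0R\,\psi_\Lambda'(r_0),\qquad r_0\,|f|_{L^\infty(B(z,2R))}\le c_0\,\psi_\Lambda'(r_0)^{1+\alpha}.
\end{equation}
Then $|u(y)-u(z)|\le\psi_\Lambda(|y-z|)$ for $|y-z|\le r_0$.
\end{prop}

\begin{proof}
Choose $c_0\le\frac14$ so small that $2^{|\alpha|}c_0\le\delta$, $2NAc_0\le\delta$ and
\begin{equation}\label{c0}
|s^{-m}-1|\le\frac{\delta}{8NA}\qquad\hbox{whenever }|s-1|\le2c_0 .
\end{equation}
Write $\psi=\psi_\Lambda$ and $\kappa=U/R^2$. It is enough to prove that
\begin{equation}\label{Phi}
u(x)-u(y)-\psi(|x-y|)-\kappa|x-z|^2\le0\qquad\hbox{if }|x-z|\le R,\ |x-y|\le r_0 .
\end{equation}
Indeed, $x=z$ then gives $u(z)-u(y)\le\psi(|y-z|)$. The same applies to $-u$, which solves \eqref{eq1} with $-F(-\,\cdot)$, $-b$, $-f$ in place of $F$, $b$, $f$.

Suppose that the left hand side of \eqref{Phi} has a positive maximum at $(\bar x,\bar y)$. By the choice of $\kappa$ and the first condition in \eqref{three}, $|\bar x-z|<R$ and $0<r:=|\bar x-\bar y|<r_0$. Set
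$$P=\psi'(r)\ge\psi'(r_0),\qquad t=\frac Pr,\qquad\phi(s)=\psi(r)+Pr^{\frac1m}\int_r^s\sigma^{-\frac1m}\,d\sigma .$$
Since $s^{1/m}\psi'(s)$ is nonincreasing, $\phi\ge\psi$, with equality at $r$. So $(\bar x,\bar y)$ remains a maximum point when $\psi$ is replaced by $\phi$. As $\phi'(r)=P$ and $\phi''(r)=-t/m$, Lemma \ref{matrix} provides jets $(p_1,X)$ and $(p_2,Y)$ with $|p_2|=P$.

The last two conditions in \eqref{three} give
$$|p_1-p_2|\le\frac{2U}R\le2c_0P\le\frac P2,\qquad2NA\kappa\le2NAc_0\frac PR\le\delta t,$$
and, for $i=1,2$,
$$|f|_\infty|p_i|^{-\alpha}\le2^{|\alpha|}\,|f|_\infty\,rP^{-1-\alpha}\,t\le\delta t .$$
Let $\tau=F(Y)/t$, so that $|\tau|\le6NA$ by \eqref{GXY}. Since $2a\phi''(r)=-8\delta t$, the second inequality in \eqref{GXY} gives $F(X)\le(\tau-7\delta)t$. Both gradients are nonzero, so \eqref{jets} yields
\begin{equation}\label{two}
b(\bar x)|p_1|^m\le(\tau-6\delta)\,t,\qquad b(\bar y)P^m\ge(\tau-\delta)\,t .
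\end{equation}

Now put
$$s_1=\frac{b(\bar x)P^m}t,\qquad s_2=\frac{b(\bar y)P^m}t,\qquad D=s_2-s_1 .$$
Multiply the first inequality in \eqref{two} by $(P/|p_1|)^m/t$. Using \eqref{c0} and $|\tau-6\delta|\le8NA$, we find
$$s_1\le\tau-5\delta<\tau-\delta\le s_2 .$$
This has two consequences. First, $D\ge4\delta$. Second, the interval $[s_1,s_2]$ contains $\tau-\delta$, whose absolute value is at most $7NA$, so that
$$|s_2|\le7NA+D .$$
On the other hand, $\mu(r)P^m\le\delta t$ by \eqref{psi2}. Multiplying \eqref{B} by $P^m/t$, and noting that $\varepsilon_0=\frac\delta{7NA}\le\frac1{28}$, we get
$$D\le\varepsilon_0|s_2|+\delta\le2\delta+\frac D{28}.$$
This contradicts $D\ge4\delta$, and \eqref{Phi} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1reg}]
Let $R=\min\{1,\frac13{\rm dist}(\omega,\partial\omega')\}$ and $U=1+\osc_{\omega'}u$. The norms of $b$ and $f$ are taken in $\omega'$. Fix $r_0\in(0,R]$ so small that
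$$r_0^{\frac1m}g(r_0)\ge1,\qquad U\le c_0R\,r_0^{-\frac1m},\qquad r_0|f|_\infty\le c_0 .$$
For every $\Lambda\ge1$ we then have $\psi_\Lambda'(r_0)\ge r_0^{-1/m}\ge1$, so the last two conditions in \eqref{three} hold. By monotone convergence and \eqref{O},
$$\lim_{\Lambda\to\infty}\psi_\Lambda(r_0)=\int_0^{r_0}g(s)\,ds=+\infty .$$
We can therefore fix $\Lambda\ge1$ with $\psi_\Lambda(r_0)\ge U$. Let $K=\frac m{m-1}\Lambda$. Proposition \ref{holder} and \eqref{psi2} give
$$|u(y)-u(z)|\le K|y-z|^{1-\frac1m}\qquad\hbox{for }z\in\omega,\ |y-z|\le r_0 .$$

For $r\le r_0$, take $\lambda=Kr^{-1/m}\ge1$. Then $|u-u(z)|\le\lambda r$ in $B(z,r)$, and
$$r\left(|b|_\infty\lambda^{m-1}+|f|_\infty\lambda^{-1-\alpha}\right)\le|b|_\infty K^{m-1}r^{\frac1m}+|f|_\infty r .$$
Fix $r$ so that the right hand side is at most $\eta_0$. By Proposition \ref{c1gamma}, $|\nabla u|\le C\lambda$ in $\omega$, and \eqref{taylor} holds at every $z\in\omega$.

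Let $z,z'\in\omega$ and $d=|z-z'|$. If $d\le r/2$, then by \eqref{taylor} the tangent affine functions at $z$ and $z'$ differ by at most $C\lambda r^{-\gamma}d^{1+\gamma}$ in $B(z,d)$. Hence
$$|\nabla u(z)-\nabla u(z')|\le C\lambda r^{-\gamma}d^\gamma .$$
If $d>r/2$, the same inequality follows from the bound on $|\nabla u|$. Since $r$ and $\lambda$ depend only on the quantities listed in the statement, \eqref{bound1} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
A modulus $\mu(s)=Ls^\vartheta$, with $\vartheta\ge0$, satisfies \eqref{O} if and only if $\beta\le\alpha+2+\vartheta$. Since $b$ is bounded in $\omega'$ and $L$ can be increased, it is enough to check \eqref{B} for small $|x-y|$.

Cases (i) and (ii) are immediate, with $\vartheta=0$ and $\vartheta=\theta$. In case (iii), say with $b\ge0$, we have
$$|b(y+h)-b(y)-\nabla b(y)\cdot h|\le C|h|^{1+\theta}$$
for $y\in\omega'$ and small $h$. From $b(y\pm h/\varepsilon_0)\ge0$ we deduce
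$$|\nabla b(y)\cdot h|\le\varepsilon_0b(y)+C\varepsilon_0^{-\theta}|h|^{1+\theta}.$$
So \eqref{B} holds with $\vartheta=1+\theta$. Case (iv) follows, with $\vartheta=\theta$, from the elementary inequality
$$|s^\theta-t^\theta|\le\varepsilon_0t^\theta+C(\theta,\varepsilon_0)|s-t|^\theta,\qquad s,t\ge0 .$$
In case (v), uniform continuity gives $|b(x)-b(y)|\le\varepsilon_0\inf_{\omega'}|b|$ for small $|x-y|$, and any $\vartheta$ can be used.
\end{proof}

\begin{rema}
{\rm In the borderline case $\mu(s)=Ls^{m-2}$, $m\ge2$, we have $g(s)=k/s$ for a constant $k$. In the proof of Theorem \ref{C1reg} one can take $r_0=cU^{-m}$ and $\Lambda=k\,(r_0e^{-U/k})^{\frac1m-1}$. This gives
$$|\nabla u|_{{\cal C}^{0,\gamma}(\omega)}\le C\exp\big(C\osc_{\omega'}u\big),$$
with $C$ independent of $u$. Exponential growth does occur. For $F=\tr$, $\beta=\alpha+3$, $b=-x_1$ and $f=0$, the solutions $u={\rm arcsinh}(x_1/\epsilon)$ have $|\nabla u(0)|=1/\epsilon$, while their oscillation in $B(0,1)$ is of order $\log(1/\epsilon)$.}
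\end{rema}

\begin{rema}
{\rm For $\alpha>0$, the bound $\gamma\le\frac1{1+\alpha}$ cannot be improved for any $b$. Indeed, the usual example $u=|x|^{1+\frac1{1+\alpha}}$ has $|\nabla u|^\alpha\Delta u$ equal to a constant $c$, so it solves \eqref{eq1} with $F=\tr$ and the continuous datum $f=b|\nabla u|^\beta-c$.

For $m>2$, the hypotheses of Theorem \ref{C1reg} do not give estimates up to the boundary. As is well known, $u=-c\,x_N^{(m-2)/(m-1)}$ solves \eqref{eq1} in $\{x_N>0\}$ with $F=\tr$, $b=1$, $f=0$ and zero boundary values, for a suitable $c>0$.}
\end{rema}

\section{Counterexamples and proofs of Theorems \ref{sharp} and \ref{liouville}.}

In this section $f=0$. We start with a family of one dimensional solutions, which serves for both theorems.

Let $F$ be positively homogeneous of degree one. Let $\mu$ be a concave modulus with $\mu(0^+)=0$, and set $\mu(0)=0$. Then $\mu$ is subadditive and
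\begin{equation}\label{I}
I(t):=\frac{m-1}{2A}\int_0^t\mu(s)\,ds\ \ge\ \frac{m-1}{4A}\,t\mu(t)\qquad\hbox{for }t\ge0 .
\end{equation}
For $\epsilon>0$ and $t\in\R$, define
$$k_\epsilon(t)=-\frac{\sgn t}{2A}\,\mu\big((|t|-\epsilon)^+\big),\qquad w_\epsilon(t)=\int_0^t\Big(\epsilon^{m-1}+I\big((|s|-\epsilon)^+\big)\Big)^{-\frac1{m-1}}ds .$$
Then $w_\epsilon\in{\cal C}^2(\R)$, $w_\epsilon'>0$ and $w_\epsilon''=k_\epsilon\,(w_\epsilon')^m$. Moreover $|k_\epsilon(t)-k_\epsilon(s)|\le\mu(|t-s|)/A$: this follows from subadditivity if $ts\ge0$, and from monotonicity if $ts<0$. Set
\begin{equation}\label{oned}
u_\epsilon(x)=w_\epsilon(x_1),\qquad b_\epsilon(x)=F\big(k_\epsilon(x_1)\,e_1\otimes e_1\big).
\end{equation}
By \eqref{eqF1}, $b_\epsilon(0)=0$ and $|b_\epsilon(x)-b_\epsilon(y)|\le\mu(|x-y|)$. By homogeneity, $F(D^2u_\epsilon)=b_\epsilon|\nabla u_\epsilon|^m$. So $u_\epsilon$ is a classical solution of \eqref{eq1} in $\R^N$ with $b=b_\epsilon$.

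\begin{proof}[Proof of Theorem \ref{sharp}]
(a) If $\mu(0^+)>0$, the failure of \eqref{O} means that $m>2$. We then replace $\mu$ by the smaller concave modulus $\mu(0^+)\min\{s,1\}^\theta$, with $0<\theta<\min\{1,m-2\}$, for which \eqref{O} still fails. So we may assume $\mu(0^+)=0$.

By \eqref{I} and the failure of \eqref{O}, the formulas above also define continuous functions $w_0$, $u_0$ and $b_0$ for $\epsilon=0$. The function $u_0$ is a classical solution in $\{x_1\ne0\}$. Since $w_0(t)/t\to+\infty$ as $t\to0$, no ${\cal C}^1$ function touches $u_0$ from above or from below at a point of $\{x_1=0\}$. Hence $u_0$ is a viscosity solution in $\R^N$, and it is not Lipschitz near $0$.

For $\epsilon>0$ we have $|w_\epsilon|\le1+w_0(1)$ in $[-1,1]$, whereas $w_\epsilon(\pm\epsilon)=\pm1$. This proves the second assertion.
\medskip

(b) and (c). Let $N\ge3$ and $0\le\theta<m-2$. Define $\sigma,k,t\in(0,1)$ by
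$$\sigma=\frac{m-2-\theta}{m-1},\qquad k=\frac\sigma{2N},\qquad(1-t)^\sigma=\frac k2 .$$
For $0\le\epsilon\le1$, set
$$d=(|x|^2+\epsilon^2)^{1/2},\qquad w=d+t\,x_N,\qquad u=w^\sigma-k\,d^\sigma .$$
We compute at points where $d>0$, with constants $C$ independent of $\epsilon$. We have
$$(1-t)d\le w\le2d,\qquad\frac{N-1}d\le\Delta w=\Delta d\le\frac Nd,\qquad|\nabla w|^2\le2+\frac{2tx_N}d=\frac{2w}d .$$
It follows that
$$\Delta(w^\sigma)\ge\sigma(N-3+2\sigma)\frac{w^{\sigma-1}}d\ge\sigma^2d^{\sigma-2},\qquad\Delta(d^\sigma)\le\sigma N\,d^{\sigma-2}.$$
Since also $|D^2u|\le Cd^{\sigma-2}$, we obtain
\begin{equation}\label{lap}
\frac{\sigma^2}2\,d^{\sigma-2}\le\Delta u\le C\,d^{\sigma-2}.
\end{equation}
Next,
$$\nabla u=\sigma w^{\sigma-1}\Big(\zeta\,\frac xd+t\,e_N\Big),\qquad\hbox{where }\ \zeta=1-k\Big(\frac wd\Big)^{1-\sigma}.$$
Here $0<1-2k\le\zeta\le1-k(1-t)^{1-\sigma}=2t-1$. So the vector in parentheses has length between $1-t$ and $2$, and
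\begin{equation}\label{grad}
C^{-1}d^{\sigma-1}\le|\nabla u|\le C\,d^{\sigma-1}.
\end{equation}
Define $b=\Delta u/|\nabla u|^m$. In $\{d>0\}$, the function $b$ is smooth and $u$ is a classical solution of \eqref{eq1}. Since $\sigma-2+m(1-\sigma)=\theta$, \eqref{lap} and \eqref{grad} give
$$C^{-1}d^\theta\le b\le C\,d^\theta .$$

For (b), take $\theta>0$ and $\epsilon=0$. Then $b$ is homogeneous of degree $\theta$, and it is continuous if we set $b(0)=0$. For $s>0$,
$$u(se_N)=\big((1+t)^\sigma-k\big)s^\sigma>0,\qquad u(-se_N)=-\frac k2\,s^\sigma<0 .$$
As $\sigma<1$, $u$ is not Lipschitz near $0$, and no ${\cal C}^1$ function touches it at $0$ from either side. Thus $u$ is a viscosity solution in $\R^N$.

For (c), take $\theta=0$ and $\epsilon>0$. Then $C^{-1}\le b\le C$, so $|b(x)-b(y)|\le C^2|b(y)|$ for all $x$ and $y$. The solutions are uniformly bounded in $B(0,1)$, but $|\nabla u(0)|\ge C^{-1}\epsilon^{\sigma-1}\to\infty$ as $\epsilon\to0$.
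\end{proof}

\begin{rema}
{\rm For $F=\tr$, $A=1$, $\mu(s)=2s$ and $m>3$, part (a) gives $b=-x_1$ and $u=c\,\sgn(x_1)\,|x_1|^{(m-3)/(m-1)}$. So the bound $\beta\le\alpha+3$ cannot be improved even for linear coefficients.

The coefficient in (b) is locally ${\cal C}^{0,\theta}$ if $\theta\le1$ and locally ${\cal C}^{1,\theta-1}$ if $1<\theta\le2$, and $b^{1/\theta}$ is Lipschitz for every $\theta>0$. Hence, for $N\ge3$, the ranges (i)--(iv) of Corollary \ref{cases} are optimal even among nonnegative coefficients with a single zero.}
\end{rema}

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $U=1+\osc_{\R^N}u$, and fix $y,z\in\R^N$ and $\Lambda>0$. Since $s^{1/m}g(s)\to0$ as $s\to\infty$, we have $\psi_\Lambda'(s)=g(s)$ for large $s$. So $\psi_\Lambda$ is unbounded, by \eqref{Oinf}. Choose $r_0\ge|y-z|$ with $\psi_\Lambda(r_0)\ge U$, and then $R\ge r_0$ with $U\le c_0R\,\psi_\Lambda'(r_0)$. As $f=0$, all the conditions in \eqref{three} hold. Proposition \ref{holder} and \eqref{psi2} give
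$$|u(y)-u(z)|\le\frac m{m-1}\,\Lambda\,|y-z|^{1-\frac1m}.$$
Letting $\Lambda\to0$, we conclude that $u(y)=u(z)$.

For the converse, replace $\mu$ by $\min\{\mu(s),\mu(1)s\}$. This concave modulus tends to $0$ at the origin and equals $\mu$ for $s\ge1$. The solution \eqref{oned} with $\epsilon=1$ is not constant, and it is bounded by \eqref{I} and the failure of \eqref{Oinf}.
\end{proof}

\end{document}
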